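\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\T{\mathcal T}
\newcommand\QED{\begin{flushright}\textbf{QED}\end{flushright}}

\begin{document}
\title{The Davey-Stewartson I Equation on the Quarter Plane\\
with Non-Homogeneous Dirichlet Boundary Conditions:\\ Solvability and Blow-Up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
For non-zero Dirichlet data, the known representation of the solution of the
Davey-Stewartson I equation on the quarter plane presupposes global existence,
and it contains unknown Neumann values. We eliminate these values and obtain a
closed quadratic equation for the spectral data. This gives existence and
uniqueness on a maximal time interval for initial and boundary data of any
size, together with the Dirichlet-to-Neumann map. The solution is global if
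the Dirichlet data are small and act for a finite time. If they act on one
side only, it persists as long as its mass is bounded. Global existence is
however false in general: there are boundary data in the Schwartz class which
drive the zero initial state to infinite mass and amplitude in finite time.

\section{Introduction}
In characteristic coordinates the Davey-Stewartson (DS) I equation [1] is
\begin{equation}
iq_t+\Delta q+(U_1+U_2)q=0,\qquad
U_1=u_1+2\partial_y\!\int_0^x\!|q|^2dx',\qquad
U_2=u_2+2\partial_x\!\int_0^y\!|q|^2dy', \tag{1.1}
\end{equation}
where $u_1(y,t)$ and $u_2(x,t)$ are the boundary values of the mean flow.
Fokas [2] solved (1.1) in the quarter plane $Q=(0,\infty)^2$, for all time and
for initial data of any size, when $q$ vanishes on $\partial Q$. (Our $x,y,2q$
are his $\xi,\eta,q$.) For non-zero Dirichlet data he derived a
representation under the \emph{assumption} that a global solution exists. It
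involves the Neumann values, whose determination he left open. The present
paper determines these values, and shows that the assumption can fail.

\paragraph{Notations.}
\begin{itemize}
\item $H^k=H^k(0,\infty)$, and $\|\cdot\|$ is the $L^2$ norm or the
corresponding operator norm. The mass of $q$ is $\|q\|^2$.
\item $H^{k,j}$ consists of the functions with
$\partial_x^a\partial_y^bv\in L^2(Q)$ for $a\le k$, $b\le j$, and
$X=H^{1,1}$. Thus $H^2(Q)=H^{2,0}\cap H^{0,2}\subset X\subset C(\bar Q)$.
\item For functions $a,b$ on the half-line we define the operators
$$ (V[a,b]\phi)(x)=a(x)\int_0^x\bar b\phi\,dx',\qquad
(a\otimes b)\phi=a\int_0^\infty\bar b\phi\,dx'.$$
\item A function $S(x,y)$ is also regarded as a function $y\mapsto S(\cdot,y)$,
and as the kernel of an integral operator.
\end{itemize}

\paragraph{Formulation of the Problem.}
We solve (1.1) in $Q$ for $t>0$, with
\begin{equation}
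q(x,y,0)=q_0(x,y),\qquad q(x,0,t)=f(x,t),\qquad q(0,y,t)=g(y,t). \tag{1.2}
\end{equation}
We assume that $q_0\in X$, that $u_1,u_2\in C([0,\infty);H^1)$ are real, and that
$f,g\in C([0,\infty);H^3)\cap C^1([0,\infty);H^1)$. The data agree where they
meet: $q_0(\cdot,0)=f(\cdot,0)$, $q_0(0,\cdot)=g(\cdot,0)$, $f(0,t)=g(0,t)$.
For a time interval $I$ let
$$\varepsilon_I=\sup_{t\in I}\big(\|f\|_{H^3}+\|f_t\|_{H^1}+\|g\|_{H^3}+\|g_t\|_{H^1}\big).$$
A \emph{solution} of an equation $iv_t+\Delta v=h$ on $[0,T]$ means a function
$v\in C([0,T];X)$ with Neumann values $n=v_y|_{y=0}$, $m=v_x|_{x=0}$ in
$L^2(0,T;H^1)$, in the sense that
\begin{equation}
\int\!\!\!\int_Q(iv\varphi_t+\nabla v\cdot\nabla\varphi+h\varphi)
+\int\!\!\!\int n\,\varphi|_{y=0}\,dx\,dt+\int\!\!\!\int m\,\varphi|_{x=0}\,dy\,dt=0 \tag{1.3}
\end{equation}
for all $\varphi\in C_c^\infty(\bar Q\times(0,T))$. This identity determines
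$n$ and $m$. Every solution of (1.1) in $C([0,T];H^3(Q))$ is of this kind.

\paragraph{Theorem 1.1} Given $q_0$, define the operators $W_0(y)$, acting in
$x$, and the function $S_0$ by
\begin{equation}
\partial_yW_0=W_0V[q_0(\cdot,y),q_0(\cdot,y)],\quad W_0(0)=I,\qquad
S_0(\cdot,y)=W_0(y)q_0(\cdot,y). \tag{1.4}
\end{equation}
Given $S_0,f,g,u_1,u_2$, consider the following problem for $S(x,y,t)$ alone:
\begin{equation}
\begin{gathered}
iS_t+\Delta S+(u_1+u_2+F_1+F_2)S=0,\\
S|_{t=0}=S_0,\qquad S|_{y=0}=f,\qquad S|_{x=0}=g,
\end{gathered}\tag{1.5}
\end{equation}
where $F_1$ acts in $x$, $F_2$ acts in $y$, and
\begin{equation}
F_1=V[f,n]-V[n,f],\quad n=S_y|_{y=0};\qquad
F_2=V[g,m]-V[m,g],\quad m=S_x|_{x=0}. \tag{1.6}
\end{equation}
Given $S$, for fixed $(x,y,t)$ let $R$ solve the linear equation
\begin{equation}
R(x',y')+\int_0^x\!\!\int_0^yS(x',y'')\overline{S(x'',y'')}R(x'',y')\,dy''dx''=S(x',y')
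\tag{1.7}
\end{equation}
on $[0,x]\times[0,y]$, and put $q(x,y,t)=R(x,y)$. Then:

1. Problem (1.5) has a unique maximal solution, on an interval $[0,T_*)$ with
$T_*>0$. Equation (1.7) is always uniquely solvable, and $q$ is the unique
maximal solution of (1.1), (1.2). Its Neumann values are
\begin{equation}
q_y|_{y=0}=n-f\int_0^x|f|^2dx',\qquad q_x|_{x=0}=m-g\int_0^y|g|^2dy'. \tag{1.8}
\end{equation}
On compact subintervals of $[0,T_*)$, $q$ is a locally Lipschitz function of
the data. If $T_*<\infty$, then $\|q(t)\|_X\to\infty$ as $t\to T_*$.

2. For every $T$ there is $c>0$, depending only on $T,u_1,u_2$, such that
$T_*>T$ whenever
$\varepsilon_{[0,T]}(\|S_0\|_X+\varepsilon_{[0,T]})\le c$. If in addition
$f=g=0$ for $t\ge T$, then $T_*=\infty$.

3. If $f\equiv0$ or $g\equiv0$, and $T_*<\infty$, then the mass is unbounded
on $[0,T_*)$.

\paragraph{Remark 1.1} The function $2\pi S$ is the function $\hat S$ of [2],
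see Remark 2.1, and (1.7) takes the place of the Riemann-Hilbert problem used
there. If $f=g=0$, then (1.5) is linear, $T_*=\infty$, and we recover the
solution given by Theorem 1.1 of [2].

\paragraph{Remark 1.2} When $n,m$ are expressed through $q$ by (1.8), equation
(1.5) becomes equation (1.13) of [2], which is linear but has unknown
coefficients. The point of (1.8) is that these coefficients can be read off
from $S$ itself. The quartic terms of [2] then cancel and the equation closes.
It is solved by a convergent iteration, after which (1.8) is the
Dirichlet-to-Neumann map.

\paragraph{Theorem 1.2} Let $T>0$ and let $q_0=0$, $g=0$, $u_1=0$.

1. There are $f$ and a real $u_2$ in the Schwartz class of $[0,\infty)^2$, with
$f=0$ for $t$ near $0$ and for $t\ge T$, such that $T_*=T$. The solution is
smooth for $t<T$, and for some $c>0$
\begin{equation}
\|q(t)\|^2\sim\frac c{T-t},\qquad
\sup_Q|q(t)|\ge\exp\frac{c}{7(T-t)},\qquad t\to T. \tag{1.9}
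\end{equation}

2. If also $u_2=0$, there is $f\in\bigcap_kC^\infty([0,\infty);H^k)$, vanishing
for $t$ near $0$ and for $t\ge T$, such that $T_*=T$ and
$\|q(t)\|^2\sim c/(T-t)$.

\paragraph{Remark 1.3} Thus global existence cannot be removed from the
hypotheses of Proposition 1.1 of [2], nor smallness from part 2 of
Theorem 1.1. Part 2 of Theorem 1.2 shows that the Dirichlet datum alone can
cause the breakdown. In part 1 the peak of $|q|$ approaches the side $y=0$ and
travels along it to $x=\infty$ in finite time. On bounded sets $q$ stays smooth.

\paragraph{Organisation of the paper.} The map $q\mapsto S$ is studied in
section 2, and the evolution of $S$ in section 3. Theorems 1.1 and 1.2 are
proved in sections 4 and 5. Earlier work and remaining questions are discussed
in section 6.

\section{The $t$-independent part of the Lax Pair}

Time plays no role in this section. For $q\in L^2(Q)$ let
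$V(y)=V[q(\cdot,y),q(\cdot,y)]$, and define $S=\T(q)$ by
\begin{equation}
W_y=WV,\qquad W(0)=I,\qquad S=Wq. \tag{2.1}
\end{equation}
Parts 1, 3 and 4 of the next proposition are a variant of Nizhnik's theory of
the Dirac system [3]. We give a proof which also yields the regularity that we
need.

\paragraph{Proposition 2.1}\ \

1. $\T$ is a bijection of $L^2(Q)$. The maps $\T^{\pm1}$ are $C^1$ over the
reals, with derivatives bounded on bounded sets.

2. $\T^{\pm1}$ map each of $X$, $H^{0,2}$, $H^{2,0}$ into itself, and are
Lipschitz on its bounded sets.

3. $\|q\|^2=\log\det(I+SS^*)$.

4. On $X$, $\T^{-1}$ is given by (1.7). Also, $\T$ commutes with the exchange
of $x$ and $y$.

5. If $q\in X$, then $S=q$ on $\partial Q$. If $q\in H^2(Q)$, then (1.8) holds,
with $f,g$ the traces of $q$.

\paragraph{Proof} For $k=0,1$, using $\|a\|_\infty^2\le2\|a\|\|a'\|$, we have
\begin{equation}
\|V[a,b]\|_{L^2\to H^k}\le C\|a\|_{H^k}\|b\|_{H^k},\qquad
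\|V[a,a]\|_{L^2\to H^1}\le C\|a\|_{H^1}\|a\|. \tag{2.2}
\end{equation}
Also $V[a,b]+V[b,a]^*=a\otimes b$.

1. If $q\in H^{k,0}$, then (2.1) is a linear equation with an integrable
coefficient. Hence $W-I$ is bounded from $L^2$ to $H^k$, uniformly in $y$, and
$W$ is invertible. Its inverse $M$ satisfies
\begin{equation}
M_y=-V[MS,MS]M,\qquad M(0)=I,\qquad q=MS. \tag{2.3}
\end{equation}
Conversely, given $S\in H^{k,0}$, solve (2.3) locally in $y$, with $M-I$
bounded from $L^2$ to $H^k$. Since $(M^*M)_y=-M^*(q\otimes q)M\le0$, we have
$\|M\|\le1$. If $k=1$, then by (2.2) $\tau=\|M-I\|_{L^2\to H^1}$ satisfies
$$\tau(y)\le C\int_0^y\big(\|S(y')\|_{H^1}+\tau(y')\|S(y')\|\big)\|S(y')\|\,dy'.$$
By Gronwall's inequality $M$ exists for all $y$, with bounds depending only on
$\|S\|_{H^{k,0}}$. By uniqueness for (2.1) and (2.3), the two constructions are
mutually inverse. Written as integral equations, both are polynomial in the
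unknown and the datum, and their linearisations are Volterra equations with
integrable kernels. The implicit function theorem and Gronwall's inequality
give part 1, in $H^{1,0}$ as well as in $L^2(Q)$.

2. Differentiating (2.1) we find
\begin{equation}
S_y=W(q_y+Vq),\qquad S_{yy}=W(q_{yy}+2Vq_y+V_yq+V^2q). \tag{2.4}
\end{equation}
If one of $q,S$ is in $H^{k,1}$, both are bounded functions of $y$ with values
in $H^k$. Thus (2.2) and (2.4), read in either direction, give the claim for
$X$ and $H^{0,2}$. The claim for $H^{2,0}$ will follow from part 4.

3. We have $(WW^*)_y=W(q\otimes q)W^*=S\otimes S$, so that
\begin{equation}
W(y)W(y)^*=I+\int_0^yS(\cdot,y')\otimes S(\cdot,y')\,dy'. \tag{2.5}
\end{equation}
Hence $\partial_y\log\det(WW^*)=\|W^{-1}S(\cdot,y)\|^2=\|q(\cdot,y)\|^2$.

4. Let $\mathsf S:L^2(0,y)\to L^2(0,x)$ have kernel $S$. Equation (1.7) says
that $R$ is the kernel of
\begin{equation}
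(I+\mathsf S\mathsf S^*)^{-1}\mathsf S=\mathsf S(I+\mathsf S^*\mathsf S)^{-1}. \tag{2.6}
\end{equation}
So $R$ exists and is unique, and it is continuous because $S$ is. In the
iterative solution of $M_y=-VM$, the product $V(y_1)\cdots V(y_j)$ has a
Volterra kernel bounded by $\prod_i\|q(\cdot,y_i)\|_{H^1}^2$. Thus $M-I$ has a
bounded Volterra kernel. Let $\mathsf M$ be the compression of $M(y)$ to
$L^2(0,x)$. Since $W$ and $M$ are triangular, (2.5) gives
$(I+\mathsf S\mathsf S^*)^{-1}=\mathsf M^*\mathsf M$. Therefore
$R(\cdot,y)=\mathsf M^*q(\cdot,y)$. At a point $x'$ this differs from $q(x',y)$
by the integral of a bounded function over $(x',x)$, and $x'\to x$ gives
$R(x,y)=q(x,y)$. By (2.6), transposing $S$ transposes $R$. This proves the
symmetry on $X$, and by density on $L^2(Q)$.

5. Put $y=0$ in (2.1) and (2.4), and use the symmetry for the other side.
\QED

\paragraph{Remark 2.1} In our normalisation, the eigenfunction of [2, (3.1)]
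satisfies $\Psi_1=\int_x^\infty q\Psi_2dx'$, $\partial_y\Psi_2=\bar q\Psi_1$,
$\Psi_2|_{y=0}=e^{-ikx}$. Hence $\partial_y\Psi_2=V^T\Psi_2$ and
$\Psi_2=W^Te^{-ikx}$, where the superscript denotes transposition. Thus
$\Psi_1|_{x=0}=\int_0^\infty Se^{-ikx}dx$, and [2, (3.11)] gives $\hat S=2\pi S$.

\section{The $t$-dependence of the Spectral Data}

Let $N(S)=(u_1+u_2+F_1+F_2)S$, where $F_1,F_2$ are formed as in (1.6) from the
Dirichlet and Neumann values of $S$. We first compare (1.1) and (1.5) at a
fixed time.

\paragraph{Proposition 3.1} If $q\in H^2(Q)$ and $S=\T(q)$, then
\begin{equation}
\T'(q)\big[i\Delta q+i(U_1+U_2)q\big]=i\Delta S+iN(S). \tag{3.1}
\end{equation}

\paragraph{Proof} Let a dot denote the derivative in the direction
$\dot q=i(q_{yy}+U_1q)\in L^2(Q)$. By the symmetry in $x$ and $y$, it suffices
to show that
\begin{equation}
\dot S=i(S_{yy}+u_1S+F_1S). \tag{3.2}
\end{equation}
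By (2.1), $\dot S=W(\dot q+\Omega q)$, where $\Omega=W^{-1}\dot W$ is the
solution of
\begin{equation}
\Omega_y-[\Omega,V]=\dot V=i\big(V[q_{yy},q]-V[q,q_{yy}]+[U_1,V]\big),\qquad\Omega(0)=0.
\tag{3.3}
\end{equation}
Put $V_1=V[q_y,q]$, $V_2=V[q,q_y]$ and $P=\int_0^x|q|^2dx'$, so that
$V_y=V_1+V_2$ and $U_1=u_1+2P_y$. The product $V[a,b]V[c,d]$ has the Volterra
kernel $a(x)\overline{d(x')}\int_{x'}^x\bar bc$. This gives the first two of the
following identities, and the third is immediate:
\begin{equation}
\begin{gathered}
V^2=V[Pq,q]-V[q,Pq],\qquad 2(V_2V+VV_1)=[U_1,V],\\
2(Vq_y+V_2q)=(U_1-u_1)q.
\end{gathered}\tag{3.4}
\end{equation}
Define
$$J=V_1-V_2+V^2=V[q_y+Pq,q]-V[q,q_y+Pq].$$
By (1.8), $J(0)=-F_1$. Also
\begin{align*}
J_y-[J,V]&=V[q_{yy},q]-V[q,q_{yy}]+V_yV+VV_y-[V_1-V_2,V]\\
&=V[q_{yy},q]-V[q,q_{yy}]+2(V_2V+VV_1)=-i\dot V.
\end{align*}
The operator $W^{-1}F_1W$ solves the homogeneous version of the equation in
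(3.3), and equals $F_1$ at $y=0$. Hence $\Omega=i(J+W^{-1}F_1W)$, and
$$\dot S=iW(q_{yy}+U_1q+Jq)+iF_1S.$$
The last identity in (3.4) gives $U_1q+Jq=u_1q+2Vq_y+V_yq+V^2q$. Now (3.2)
follows from (2.4).
\QED

The Dirichlet data are extended to $Q$ by
\begin{equation}
E=f(x,t)e^{-y}+g(y,t)e^{-x}-f(0,t)e^{-x-y}. \tag{3.5}
\end{equation}

\paragraph{Proposition 3.2} A function $q$ solves (1.1), (1.2) on $[0,T]$ if
and only if $S=\T(q)$ solves (1.5) on $[0,T]$. In that case (1.8) holds.

\paragraph{Proof} By Proposition 2.1, continuity in $X$ and the initial and
Dirichlet conditions carry over in both directions. The map
$q\mapsto(U_1+U_2)q$ is continuous from $X$ to $L^2(Q)$, because
$\|a\int_0^x\bar bc_y\,dx'\|\le C\|a\|_{H^{0,1}}\|b\|_{H^{0,1}}\|c_y\|$.

Let $q$ be a solution. Let $q^\sigma$ be its mollification in $t$ at scale
$\sigma$, on a compact interval $I\subset(0,T)$. Then $q^\sigma\in C^1(I;X)$ and
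$\Delta q^\sigma\in C(I;L^2)$. Odd reflection of $q^\sigma-E^\sigma$ shows that
$q^\sigma\in C(I;H^2(Q))$. By (1.3), the Neumann values of $q^\sigma$ are the
mollified Neumann values of $q$. Moreover $q^\sigma$ satisfies (1.1) up to an
error tending to $0$ in $L^2(I\times Q)$.

Let $S_\sigma=\T(q^\sigma)$. By the chain rule, (3.1) and the bound on $\T'$,
$$i\partial_tS_\sigma+\Delta S_\sigma+N(S_\sigma)\to0\quad\text{in }L^2(I\times Q).$$
By Proposition 2.1, $S_\sigma\to S$ in $C(I;X)$, and the Neumann values of
$S_\sigma$ converge in $L^2(I;H^1)$ to the functions $n,m$ defined by (1.8).
By (2.2) we can pass to the limit in (1.3), so $S$ solves (1.5). For the
converse, mollify $S$ and apply $\T^{-1}$ in the same way.
\QED

\section{Proof of Theorem 1.1}

For a function $v$ with Neumann values $n,m$ let
$$\|v\|_I=\|v\|_{C(I;X)}+\|n\|_{L^4(I;H^1)}+\|m\|_{L^4(I;H^1)}.$$
We need a linear estimate in which the forcing need not vanish on $\partial Q$.

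\paragraph{Proposition 4.1} Let $I=[t_0,t_1]$ have length at most $1$, let
$h\in L^2(I;X)$, and let $v_0\in X$ have the traces $f(t_0),g(t_0)$. Then
$iv_t+\Delta v=h$ has a unique solution with $v(t_0)=v_0$ and Dirichlet values
$f,g$, and
\begin{equation}
\|v\|_I\le C\big(\|v_0\|_X+\varepsilon_I+\|h\|_{L^2(I;X)}\big). \tag{4.1}
\end{equation}
Similarly, if $v\in C(I;H^{0,1})$ satisfies $iv_t+v_{yy}=h$ and
$v|_{y=0}=p$, then
\begin{equation}
\begin{split}
\|v\|_{C(I;H^{0,1})}+\|v_y|_{y=0}\|_{L^4(I;L^2)}\le C\big(&\|v(t_0)\|_{H^{0,1}}+\|p\|_{C(I;L^2)}\\
&+\|p_t\|_{L^2(I;L^2)}+\|h\|_{L^2(I;H^{0,1})}\big).
\end{split}\tag{4.2}
\end{equation}

\paragraph{Proof} Subtracting $E$, we may assume $f=g=0$. Extend all functions
oddly in $x$ and in $y$. The only possible solution is then
\begin{equation}
v(t)=e^{i(t-t_0)\Delta}v_0-i\int_{t_0}^te^{i(t-t')\Delta}h(t')\,dt'. \tag{4.3}
\end{equation}
For functions on $\mathbb R^2$ let $\gamma_0\phi=\phi$,
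$\gamma_1\phi=\phi(\cdot,0)$, $\gamma_2\phi=\phi(0,\cdot)$ and
$\gamma_3\phi=\phi(0,0)$. Then
\begin{equation}
\|\gamma_je^{it\Delta}\phi\|_{L^4(I;L^2)}\le C\|\phi\|\quad(j=0,1,2),\qquad
\|\gamma_3e^{it\Delta}\phi\|_{L^2(I)}\le C\|\phi\|. \tag{4.4}
\end{equation}
For $j=1,2$, take the Fourier transform in the tangential variable, and use
Minkowski's inequality and the one-dimensional Strichartz estimate
$\|e^{it\partial^2}\phi\|_{L^4_tL^\infty}\le C\|\phi\|$. For $j=3$, write the
Fourier integral in polar coordinates and use Plancherel's theorem in $|k|^2$.

Let $D$ be one of $1,\partial_x,\partial_y,\partial_x\partial_y$. Then
$Dv_0\in L^2(\mathbb R^2)$. The odd extension of $h$ jumps across the axes, so
$Dh=\sum_{j=0}^3\gamma_j^*h_j$. Here $h_1,h_2,h_3$ are formed from the traces
of $h$ and their tangential derivatives, and each $h_j(t)$ has norm at most
$C\|h(t)\|_X$. The dual of (4.4) gives
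$$\Big\|\int_{I'}e^{-it'\Delta}Dh\,dt'\Big\|\le C\|h\|_{L^2(I';X)},\qquad I'\subset I.$$
Hence $v\in C(I;X)$, with the required bound.

For the Neumann values we use the Christ-Kiselev lemma [4]: if an integral
operator in $t$, with a continuous operator-valued kernel, is bounded from
$L^2$ to $L^4$, then so is its restriction to $t'<t$, with a comparable bound.
Let $\Pi$ be the Fourier projection on a large square centred at the origin.
By (4.4) and its dual, the kernels $\gamma_l\Pi e^{i(t-t')\Delta}\gamma_j^*$,
$l=1,2$, satisfy the hypothesis uniformly in $\Pi$. Hence $\gamma_lD\Pi v$ is
bounded in $L^4(I;L^2)$ by the rhs of (4.1). So the Neumann values of $\Pi v$ are
bounded in $L^4(I;H^1)$. Taking weak limits in (1.3) as $\Pi\to I$ proves (4.1).

For (4.2), subtract $pe^{-y}$ and repeat the argument with $e^{it\partial_y^2}$,
$D\in\{1,\partial_y\}$ and $\gamma_0,\gamma_1$ only.
\QED

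\paragraph{Parts 1 and 2.} Let $K$ bound $\|u_1\|_{H^1}+\|u_2\|_{H^1}$ on $I$.
By (2.2),
\begin{equation}
\|F_1S\|_X\le C\|f\|_{H^1}\|n\|_{H^1}\|S\|_{H^{0,1}}, \tag{4.5}
\end{equation}
and symmetrically for $F_2$. H\"older's inequality in $t$ gives
\begin{equation}
\|N(S)\|_{L^2(I;X)}\le C|I|^{1/4}\big(K+\varepsilon_I\|S\|_I\big)\|S\|_I. \tag{4.6}
\end{equation}
Since $N$ is a sum of multilinear terms, there is a corresponding bound for
differences. Treat $(S,n,m)$ as independent unknowns, and map them to the
solution of Proposition 4.1 with $h=-N$, together with its Neumann values.
This map is a contraction on the ball of radius
$2C(\|S(t_0)\|_X+\varepsilon_I)$, provided $|I|$ is small in terms of this
radius and $K$. Its fixed point solves (1.5) and is a locally Lipschitz
function of the data.

Any solution of (1.5) has $N(S)\in L^2(I;X)$ by (4.5), hence $\|S\|_I<\infty$ by
(4.1). The difference bound on short intervals then gives uniqueness. So there
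is a maximal solution, and $\|S(t)\|_X\to\infty$ if $T_*<\infty$. Part 1 follows
from Propositions 2.1 and 3.2.

Applying (4.1) on successive short intervals, we obtain the same estimate on
$[0,T]$ for $iv_t+\Delta v+(u_1+u_2)v=h$, with a constant depending on $T$ and
$K$. The rest of $N$ is quadratic and carries a factor $\varepsilon_{[0,T]}$.
Under the condition of part 2 the contraction therefore works on all of
$[0,T]$. Where $f=g=0$, the time step does not depend on the size of $S$. This
proves part 2.

\paragraph{Part 3.} By symmetry let $g=0$, so that $F_2=0$ and $f(0,t)=0$.
Suppose that $T_*<\infty$ and that the mass is bounded. Let $G(t)$ be the
propagator on $L^2(0,\infty)$ defined by
$$G_t=i(\partial_x^2+u_2+F_1)G,\qquad G(0)=I,$$
with the Dirichlet condition at $x=0$. It exists and is invertible, because
$\|u_2+F_1\|$ is locally integrable on $[0,T_*)$. Let a tilde denote the action
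of $G^{-1}$ in $x$. Then
\begin{equation}
i\tilde S_t+\tilde S_{yy}+u_1\tilde S=0,\qquad \tilde S|_{y=0}=\tilde f,\qquad
\tilde S_y|_{y=0}=\tilde n. \tag{4.7}
\end{equation}
Integrating by parts in $y$, and using $F_1-F_1^*=f\otimes n-n\otimes f$, we
find
\begin{equation}
\partial_t(\tilde S\tilde S^*)=i(\tilde f\otimes\tilde n-\tilde n\otimes\tilde f)
=-\partial_t\big(G^{-1}(G^{-1})^*\big). \tag{4.8}
\end{equation}
To justify (4.7) and (4.8), first replace $S$ by its mollification in $t$. This
lies in $H^2(Q)$, vanishes at $x=0$, and satisfies (1.5) up to an error tending
to $0$ in $L^2$. One then passes to the limit as in Proposition 3.2.

Integrating (4.8) gives
$$I+SS^*=G(I+S_0S_0^*)G^*.$$
By part 3 of Proposition 2.1, $\|G\|^2\le e^{\|q(t)\|^2}$ and
$\|G^{-1}\|^2\le e^{\|q_0\|^2}$. So both are bounded on $[0,T_*)$. Since
$$i\tilde f_t=G^{-1}(if_t+f_{xx}+u_2f+F_1f),$$
it follows that $\|\tilde f_t\|\le C(1+\|\tilde n\|)$. Apply (4.2) to (4.7) on
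$I\subset[0,T_*)$, and call its lhs $L_I$. We obtain
$$L_I\le C\big(\|\tilde S(t_0)\|_{H^{0,1}}+1+|I|^{1/4}L_I\big),$$
with $C$ independent of $I$. For $|I|$ below a fixed length the last term is
absorbed. Hence $\|S(t)\|_{H^{0,1}}$ is bounded on $[0,T_*)$. Now (4.5) gives the
linear bound $\|N(S)\|_{L^2(I;X)}\le C|I|^{1/4}\|S\|_I$. The same absorption in
(4.1) shows that $\|S(t)\|_X$ is bounded, which contradicts $T_*<\infty$.
\QED

\section{Proof of Theorem 1.2}

The scaling $q\mapsto\lambda q(\lambda x,\lambda y,\lambda^2t)$ preserves the
mass and the form of (1.1), so we may take $T=3$. We write $s=T-t$.

We look for a solution of (1.5), with $g=u_1=0$, of the form $S=Z(x,t)Y(y,t)$.
Let
\begin{equation}
iY_t+Y_{yy}=0,\qquad Y(y,0)=0,\qquad Y(0,t)=\beta(t), \tag{5.1}
\end{equation}
and put $\alpha=Y_y(0,t)$, $\nu=1-\|Y\|^2$. Then $\nu'=-2\Im(\bar\beta\alpha)$.
Since $f=\beta Z$ and $n=\alpha Z$, we have $F_1=i\nu'V[Z,Z]$. Thus $S$ solves
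(1.5), with $S_0=0$, provided that
\begin{equation}
iZ_t+Z_{xx}+u_2Z+i\nu'PZ=0,\qquad P=\int_0^x|Z|^2dx',\qquad Z(0,t)=0. \tag{5.2}
\end{equation}
We will construct solutions with $\|Z\|^2=1/\nu$. For them, (1.7) and part 3 of
Proposition 2.1 give
\begin{equation}
q=\frac{ZY}{1+P\int_0^y|Y|^2dy'},\qquad
\|q\|^2=\log(1+\|Z\|^2\|Y\|^2)=-\log\nu. \tag{5.3}
\end{equation}
The idea is to let $\nu$ vanish to infinite order at $T$. Then $\beta$ is
essentially of size $\nu$, while $\|Z\|=\nu^{-1/2}$. So $f=\beta Z$ can vanish to
infinite order although the mass diverges.

\paragraph{Proposition 5.1} There is $\beta\in C^\infty(\mathbb R)$, with compact
support in $(0,T]$, such that $\nu>0$ on $[0,T)$, $\alpha(T)\ne0$, and near $T$
\begin{equation}
\nu\asymp s^2e^{-1/s},\qquad |\nu^{(j)}|\le C_js^{-2j}\nu,\qquad
|\beta^{(j)}|\le C_js^{-2j-2}\nu. \tag{5.4}
\end{equation}

\paragraph{Proof} For any $\beta\in C_c^\infty(0,\infty)$, the solution of (5.1)
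is smooth in $t$ with values in every $H^k$. The Laplace transform gives
$$\alpha=\Lambda\beta=-\frac{e^{-i\pi/4}}{\sqrt\pi}\int_0^t\frac{\beta'(t')\,dt'}{\sqrt{t-t'}}.$$
Equivalently, $\Lambda$ multiplies $e^{-i\tau t}$ by $i\sqrt\tau$, where
$\sqrt\tau=i\sqrt{|\tau|}$ for $\tau<0$. Let $b_1,b_2,b_3\ge0$ be smooth and
non-zero, with compact supports in $(0,1)$, $(1,2)$, $(2,3]$ respectively, and
with $b_3=e^{-1/s}$ for small $s>0$. Take
$$\beta=e^{3\pi i/4}b_1+e^{-i\lambda t}b_2+\kappa b_3.$$
For $t\ge1$ the first term contributes $ih(t)$ to $\alpha$, where
$$h(t)=\frac1{2\sqrt\pi}\int_0^1b_1(t')(t-t')^{-3/2}dt'>0.$$
Since $|\sqrt{\lambda+\tau}-\sqrt\lambda|\le|\tau|/\sqrt\lambda$, the second
contributes $e^{-i\lambda t}(i\sqrt\lambda\,b_2+O(\lambda^{-1/2}))$, uniformly
in $t$. Fix $\kappa>0$ so small that $\Im\alpha\ge c_0>0$ on $[2,3]$ for all
large $\lambda$.

Let $p=\|Y\|^2$, so that $p'=2\Im(\bar\beta\alpha)$. On $[2,3]$ we have
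$p'\ge2c_0\kappa b_3$. So $p<p(3)$ on $[2,3)$, and $p(3)-p(2)\ge c_1>0$ with
$c_1$ independent of $\lambda$. For $t\in[1,2]$, integrating by parts the
oscillatory term which contains $h$, we find
$$p(2)-p(t)\ge2\sqrt\lambda\int_t^2b_2^2\,dt'-C\lambda^{-1/2}.$$
On $[0,1]$, $p$ is independent of $\lambda$. Hence for large $\lambda$ we have
$p<p(3)$ on $[0,3)$. Divide $\beta$ by $\sqrt{p(3)}$. Then $\nu>0$ on $[0,T)$ and
$\nu(T)=0$. Near $T$, $-\nu'$ is $e^{-1/s}$ times a smooth positive function,
which gives (5.4).
\QED

\paragraph{Proposition 5.2} There is a real Schwartz function $u_2$ for which
(5.2) has a solution, smooth in $t\in[0,T)$ with values in the Schwartz class,
such that $\|Z\|^2=1/\nu$. Moreover $\beta Z$, extended by zero to $t\ge T$, is a
Schwartz function of $(x,t)$.

\paragraph{Proof} Let $B(x,t)$ increase in $x$ from $B(0,t)=0$ to $\infty$, and put
\begin{equation}
Z=\frac{\sqrt{B_x}\,e^{ib}}{1+\nu B},\qquad\text{so that}\qquad
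P=\frac B{1+\nu B},\qquad\|Z\|^2=\frac1\nu. \tag{5.5}
\end{equation}
The equation for the modulus in (5.2) is the $x$-derivative of
$P_t+2P_xb_x+\nu'P^2=0$. Since $1/P=\nu+1/B$, this equation and the equation for
the phase hold if
\begin{equation}
b_x=v:=-\frac{B_t}{2B_x},\qquad u_2=b_t+v^2-\frac{|Z|_{xx}}{|Z|}. \tag{5.6}
\end{equation}
We use (5.6) to define $b$ and $u_2$, and choose $B$ so that $u_2$ decays
rapidly. Writing $B=e^\ell$ we have
\begin{gather*}
\partial_xu_2=\mathcal R[\ell]:=v_t+2vv_x-(a_x+a^2)_x,\\
v=-\frac{\ell_t}{2\ell_x},\qquad
a=\partial_x\log|Z|=\frac{\ell_{xx}}{2\ell_x}+\Big(\frac12-\theta\Big)\ell_x,\qquad
\theta=\frac{\nu e^\ell}{1+\nu e^\ell}.
\end{gather*}

Let $\Sigma^r$ consist of the real functions which are smooth on
$[x_0,\infty)\times[0,T]$ for some $x_0$, and satisfy
$|\partial_t^j\partial_x^kw|\le C_{jk\delta}\,x^{r-k+\delta}$ for all $j,k$ and all
$\delta>0$. Let $\ell_0=(\log x)^2$. Then $\ell_0\in\Sigma^0$ and
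$1/\ell_0'\in\Sigma^1$.

We claim that $\theta\in\Sigma^0$ when $\ell=\ell_0$. It is smooth up to $t=T$,
because $\nu$ is. For $t<T$ it equals $e^z/(1+e^z)$, where $z=\ell_0+\log\nu$, and
all $z$-derivatives of positive order of this function are $O(e^{-|z|})$. By (5.4),
$$|\partial_t^j\log\nu|\le C(1+|\log\nu|)^{2j}\le C(1+|z|+\ell_0)^{2j}.$$
The chain rule proves the claim.

When $\ell$ is replaced by $\ell+w$, $\theta$ changes by
$\theta(1-\theta)(e^w-1)/(1+\theta(e^w-1))$. It follows that for every
$\ell\in\ell_0+\Sigma^{-4}$,
$$\theta\in\Sigma^0,\qquad a\in\Sigma^{-1},\qquad v\in\Sigma^{-3},\qquad
1/\ell_x-1/\ell_0'\in\Sigma^{-3}.$$
Add to such an $\ell$ a function $w\in\Sigma^r$, $r\le-4$. Then $\theta$ changes by
an element of $\Sigma^r$, $a$ by an element of $\Sigma^{r-1}$, and $v$ by
$-w_t/(2\ell_0')$ plus an element of $\Sigma^{r-3}$. Therefore
\begin{equation}
\mathcal R[\ell+w]-\mathcal R[\ell]+\frac{w_{tt}}{2\ell_0'}\in\Sigma^{r-3}. \tag{5.7}
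\end{equation}
We have $\mathcal R[\ell_0]\in\Sigma^{-3}$. Define successively
$$w_j=2\ell_0'\int_0^t(t-t')\mathcal R[\ell_{j-1}]\,dt',\qquad \ell_j=\ell_{j-1}+w_j.$$
By (5.7), $w_j\in\Sigma^{-4j}$ and $\mathcal R[\ell_j]\in\Sigma^{-4j-3}$.

Let $\chi$ be smooth, with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to
$1$ on $[2,\infty)$. As in Borel's lemma, put $w=\sum_j\chi(x/x_j)w_j$, with $x_j$
increasing so fast that $w-w_1-\dots-w_j\in\Sigma^{-4j-4}$ for each $j\ge0$. By
(5.7), $\mathcal R[\ell_0+w]$ belongs to every $\Sigma^r$.

Fix a smooth $B_0(x)$, with $B_0'>0$ for $x>0$, equal to $x^3/3$ for $x\le1$ and to
$e^{\ell_0}$ for $x\ge2$. Put $B=B_0e^w$ and $b=-\int_x^\infty v\,dx'$. If the $x_j$
are large enough, then $B_x>0$ for $x>0$. For $x\le1$ we have $v=0$ and
$|Z|=x/(1+\nu x^3/3)$, so $|Z|_{xx}/|Z|$ is smooth there. Hence $Z$ and $u_2$ are
smooth on $[0,\infty)\times[0,T]$. Also $u_2\in\Sigma^{-2}$, while $\partial_xu_2$
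belongs to every $\Sigma^r$. Integrating from infinity shows that $u_2$ and all its
derivatives decay rapidly, uniformly in $t$. We extend $u_2$ to a Schwartz
function for $t>T$.

Finally, for large $x$ every derivative of $Z$ is $O(s^{-C}x|Z|)$, where $C$
depends on the order, and
$$|Z|\le\frac{e^{\ell/2}}{1+\nu e^\ell}\le\nu^{-3/4}e^{-\ell/4}.$$
By (5.4), every derivative of $\beta Z$ is
$O(s^{-C}\nu^{1/4}xe^{-(\log x)^2/4})$. For bounded $x$, $Z$ is smooth up to $T$ and
$\beta$ vanishes to infinite order there. This proves the last assertion.
\QED

\paragraph{Part 1.} Take $f=\beta Z$ and $u_2$ from Proposition 5.2. By
Theorem 1.1, the solution on $[0,T)$ is (5.3). Its mass is $-\log\nu\sim1/s$, so
$T_*=T$. By (5.5),
$$|q|=\frac{\sqrt{B_x}\,|Y|}{1+B\big(\nu+\int_0^y|Y|^2dy'\big)}.$$
Evaluate this where $B=1/\nu$ and $y=\nu^{1/3}$. Since $Y=\beta+\alpha y+O(y^2)$ and
$\alpha(T)\ne0$, we have $|Y|\asymp\nu^{1/3}$ there, and the denominator is bounded.
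Also $B_x=\ell_x/\nu\ge1/(x\nu)$, with $\log x\sim s^{-1/2}$. Hence
$|q|\ge\nu^{-1/6+o(1)}$, which proves (1.9).

\paragraph{Part 2.} We now solve (5.2) with $u_2=0$, backwards from $T$. Regard
$\nu$ as a function of $s$, and let $\mu=d\nu/ds$, which is positive on some
interval $(0,s_0]$. For $z(x,s)=\overline{Z(x,T-s)}$ the problem is
\begin{equation}
z_s=iz_{xx}-\mu\,\mathcal P(z),\qquad \mathcal P(z)=z\int_0^x|z|^2dx',\qquad z(0,s)=0.
\tag{5.8}
\end{equation}
The map $\mathcal P$ comes from a bounded real-trilinear map on each $H^k$. It is
also monotone on $L^2$: with $P_j=\int_0^x|z_j|^2dx'$,
\begin{equation}
\Re\langle\mathcal P(z_1)-\mathcal P(z_2),z_1-z_2\rangle
=\tfrac12\int_0^\infty(P_1+P_2)|z_1-z_2|^2dx+\tfrac14\big(\|z_1\|^2-\|z_2\|^2\big)^2.
\tag{5.9}
\end{equation}
In particular $\Re\langle\mathcal P'(z)\phi,\phi\rangle\ge0$.

The function $A=x/(1+\nu x^3/3)$ satisfies $A_s=-\mu\mathcal P(A)$ and
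$\|A\|^2=1/\nu$. By scaling and (5.4),
\begin{equation}
\|\partial_s^j\partial_x^kA\|\le Cs^{-2j}\nu^{k/3-1/2}. \tag{5.10}
\end{equation}
For small $\delta>0$ let $e$ solve the Dirichlet problem
\begin{equation}
e_s=ie_{xx}-\mu\big[\mathcal P(A+e)-\mathcal P(A)\big]+i\chi(s/\delta)A_{xx},\qquad
e=0\ \text{ for }s\le\delta. \tag{5.11}
\end{equation}
This is a smooth perturbation of a unitary group on $L^2$. By (5.9) and (5.10),
$$\|e(s)\|\le\int_0^s\|A_{xx}\|\,ds'\le C\nu^{1/6},$$
so $e$ exists on $(0,s_0]$. It is smooth in $s$, because both $e$ and the forcing
vanish for $s\le\delta$. We claim that, uniformly in $\delta$,
\begin{equation}
\|\partial_s^je\|_{H^k}\le Cs^{-C}\nu^{1/6},\qquad C=C(j,k). \tag{5.12}
\end{equation}
Differentiate (5.11) $j$ times in $s$. The term
$-\mu\mathcal P'(A+e)\partial_s^je$ does not increase $\|\partial_s^je\|$. Every
other nonlinear term is $\mu$, or one of its derivatives, times a trilinear
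expression in derivatives of $A$ and lower derivatives of $e$, with at least one
factor of the latter kind. By induction its norm is
$O(s^{-C}\nu\cdot\nu^{-1}\cdot\nu^{1/6})$. The forcing obeys the same bound. This
gives (5.12) for $k=0$. Solving (5.11) for $e_{xx}$ then gives it for all $k$.

By (5.9), the solutions of (5.11) are Cauchy in $C([0,s_0];L^2)$ as $\delta\to0$.
The limit satisfies (5.12), and $z=A+e$ solves (5.8). Equation (5.8) implies
$\partial_s\|z\|^{-2}=\mu$. Since $\|z\|\to\infty$ as $s\to0$, we get
$\|z\|^2=1/\nu$. This identity holds whatever the sign of $\mu$, so $z$ extends to
$s=T$. It stays smooth, since its $s$-derivatives satisfy linear equations.

By (5.4), (5.10) and (5.12), every $t$-derivative of $f=\beta Z$ is
$O(s^{-C}\nu^{1/2})$ in every $H^k$. So $f$ extends smoothly by zero to $t\ge T$,
and (5.3) completes the proof.
\QED

\section{Discussion}

The results above should be compared with the following developments.
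\begin{enumerate}
\item[(i)] On the plane, Fokas and Santini [5] showed that the boundary values
of the mean flow enter the evolution of the spectral data as potentials, and
thereby explained the localised solutions of [6]. Fokas and Sung [7] proved
global solvability for Schwartz data. Nizhnik developed the scattering theory
for square integrable potentials by means of Volterra factorisation, see [3]
and the references there. Analogues of (1.7), and of both formulae in (5.3) for
spectral data of rank one, appear in [3]. In these works the spectral data
evolve linearly and the mass is conserved.

\item[(ii)] The boundary terms in the evolution of the spectral data on the
quarter plane are due to Fokas [2]. Representations on the half-plane were
later obtained for DSII [8], for KPII [9] and for the modified Veselov-Novikov
equation [10]. They also involve more boundary values than can be prescribed.
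In one spatial dimension the missing values are characterised through the
global relation [11]. Here no such analysis is needed, because by (1.8) they
are explicit functions of the traces of $S$.

\item[(iii)] The nonlinear Schr\"odinger equation on the quarter plane can be
treated directly by linear estimates [12]. The nonlinearity of (1.1), however,
loses a derivative, which is an obstacle already on the plane [13]. This loss
is absent from (1.5) in the space $X$.

\item[(iv)] The cubic Schr\"odinger equation on the half-line is globally
solvable for smooth Dirichlet data of any size [14]. Theorem 1.2 shows that its
two-dimensional generalisation (1.1) is not. Blow-up is known for focusing
DSII [15], and has been observed numerically for DSI on the plane with a
different condition on the mean flow [16]. In those cases a conserved finite
mass concentrates, whereas here the boundary supplies an infinite mass. The
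proof of part 2 of Theorem 1.2 uses a known strategy, namely solving backwards
from a solution of the equation without dispersion, see for example Cazenave,
Martel and Zhao [17].
\end{enumerate}

We have not decided whether bounded mass prevents blow-up when both sides are
forced. Nor have we decided whether blow-up can occur at a finite point, or
with $f$ in the Schwartz class and $u_1=u_2=0$ at the same time.

\end{document}
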